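\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\ee}{\varepsilon}
\newcommand{\n}{\nabla}
\newcommand{\pa}{\partial}
\renewcommand{\div}{{\rm div}\,}
\newcommand{\curl}{{\rm curl}\,}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}

\title{Global two-phase solutions and motion by mean curvature for local and non-local capillary Navier-Stokes systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the three-dimensional Navier-Stokes-Korteweg system and two non-local capillary systems, for a Van der Waals fluid slightly below its critical temperature. We prove that they have global strong solutions containing both phases, separated by a thin layer of arbitrary shape. In the sharp interface limit the phase boundary moves, by phase change, according to the mean curvature flow with mobility $\kappa/(2\mu+\lambda)$. The convergence comes with a rate as long as this flow is smooth, and it holds for all times for a convex drop. The interaction range of the non-local models is kept fixed.
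\end{abstract}

\section{Introduction}

\subsection{Presentation of the systems}

A capillary model describes a liquid and its vapor as one compressible fluid, whose density $\rho$ and velocity $u$ satisfy on $\R_+\times\R^3$
\begin{equation}
\begin{cases}
\pa_t\rho+\div(\rho u)=0,\\
\pa_t(\rho u)+\div(\rho u\otimes u)-\cA u+\n P(\rho)=\kappa\rho\n D[\rho].
\end{cases}
\label{syst}
\end{equation}
Here $\kappa>0$ and $\cA u=\mu\Delta u+(\lambda+\mu)\n\div u$, with $\mu>0$ and $\nu=2\mu+\lambda>0$. We set $q=\rho-1$ and write $D[\rho]=-Mq$, where $M$ is a Fourier multiplier. The three models compared by F.~Charve in \cite{C} correspond to
$$
M(\xi)=|\xi|^2\quad (NSK),\qquad
M(\xi)=\frac{1-e^{-\ee^2|\xi|^2}}{\ee^2}\quad (NSRW_\ee),\qquad
M(\xi)=\frac{\alpha^2|\xi|^2}{\alpha^2+|\xi|^2}\quad (NSOP_\alpha).
$$
These are the local Korteweg model, the convolution model and the order parameter model (see \cite{R1,R2,CH}). Throughout this article $\ee$ and $\alpha$ are fixed.

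The pressure is not monotone. We take the density of the saturated vapor as unit, and we denote by $1+\delta$ the density of the liquid in equilibrium with it. We assume that
\begin{equation}
P(\rho)=P(1)+\rho W'(\rho)-W(\rho),\qquad W(1+q)=q^2(q-\delta)^2G(q)\quad\mbox{for }|q|\leq q_*.
\label{H}
\end{equation}
Here $q_*\in]0,\frac12]$ is fixed. The smooth function $G$ may depend on $\delta$, but $G\geq G_*>0$ and all its derivatives are bounded, uniformly in $\delta$. Near the critical point the Van der Waals law has this form, with $\delta$ small (see the appendix). Note that $P'<0$ on a part of $[1,1+\delta]$. The energy
$$
E=\int_{\R^3}\Big(\frac12\rho|u|^2+W(\rho)+\frac\kappa2|M^{1/2}q|^2\Big)dx
$$
of a strong solution satisfies
\begin{equation}
\frac{dE}{dt}+\mu\|\curl u\|^2+\nu\|\div u\|^2=0.
\label{energy}
\end{equation}
We denote by $\|\cdot\|$ and $(\cdot|\cdot)$ the norm and the inner product of $L^2(\R^3)$.

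\subsection{Known results and the problem of phase change}

These systems were designed to describe evaporation and condensation, but the existence theory says little about such motions. The global solutions of \cite{HL,DD,CH} stay close to one stable constant state, and those of \cite{K} stay close to an equilibrium. The results of \cite{C} allow two phases, and give the convergence of the non-local models to the local one when $\ee\to0$ or $\alpha\to\infty$, but only on a short time interval. For large data, global weak solutions are known for particular density dependent viscosities \cite{AS,JP} and for a relaxed model \cite{OW}. Global strong solutions are known when the viscosities and the capillarity are linked by algebraic relations \cite{HMZ,GHMZ}. None of these results determines the motion of an interface.

Concerning this motion, plane travelling phase boundaries go back to M.~Slemrod \cite{S}. In several dimensions, interface conditions are obtained by formal asymptotics or under assumptions on the solutions in \cite{HKK,DGKR,ADKK}. Rigorous limits are available for the Allen-Cahn equation and for its coupling with the incompressible Navier-Stokes system (see \cite{FLS,HeL} and the references therein). In those models a relaxation equation for the phase is part of the system. In \eqref{syst} the phase is the density, which only solves a conservation law. We know of no rigorous derivation, from any of the three systems, of the law by which a curved interface moves through phase change.

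We give such a derivation near the critical point. The mechanism can be read on the velocity equation
\begin{equation}
\pa_tu+u\cdot\n u-\frac1\rho\cA u+\n m=0,\qquad m=W'(\rho)+\kappa Mq.
\label{vel}
\end{equation}
If we neglect the inertia and replace $\rho$ by $1$ in the coefficients, we find $m=\nu\,\div u=-\nu\pa_tq$. This is an Allen-Cahn equation whose relaxation comes from the viscosity.

Unfortunately the inertia is not small. At the scale of the transition layer, the leading order equation is
$$
\pa_t^2q-\nu\Delta\pa_tq=\Delta(W'-\kappa\Delta q).
$$
It has no comparison principle, it carries sound waves which are much faster than the interface, and its dissipation does not control $m$. We will therefore not try to prove that $m-\nu\,\div u$ is small. We only estimate its product with $B\cdot\n q$, for smooth vector fields $B$, by testing \eqref{vel} with $\n\Delta^{-1}(B\cdot\n q)$. Thanks to a cancellation, the inertia then gives a time derivative, a term bounded by the kinetic energy, and small errors. This single relation is enough to close a modulated energy estimate.

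The modulated energy, and the functional measuring the position of the phases, are adapted from the work of J.~Fischer, T.~Laux and T.~Simon on the Allen-Cahn equation \cite{FLS}, which rests on the Modica-Mortola argument \cite{Mo}. Test functions involving $\n\Delta^{-1}$ are classical in the theory of the effective viscous flux \cite{Li}. The existence proof uses the energy method of \cite{MN,HL}.

\section{Statement of the results}

All the statements hold for each of the three systems. The constants may depend on $\ee$ or $\alpha$, on the bounds in \eqref{H} and, locally uniformly, on $\mu,\nu,\kappa$. They never depend on $\delta$ or on the size $L$ introduced below.

\subsection{Existence}

Let $\theta=1$ for $(NSK)$ and $\theta=0$ for the non-local systems. We set
$$
\cN^2=\|u\|_{H^3}^2+\|M^{1/2}q\|_{H^3}^2,\qquad \cD=\|\n u\|_{H^3}^2+\|Mq\|_{H^3}^2.
$$
The quantity $\cN$ controls $\|\n q\|_{H^2}$ and $\|q\|_{W^{1,\infty}}$, but not $\|q\|$. So it sees the area of a drop, and not its volume.

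\begin{thm}
There exist $b_0,c,C>0$ with the following property. Let $\delta\leq b_0$, let $(q_0,u_0)\in H^{3+\theta}\times H^3$, and assume that $b=\cN(0)^2+E(0)\leq b_0$. Then \eqref{syst} has a unique global solution $(q,u)\in\mathcal C(\R_+;H^{3+\theta}\times H^3)$ with $\cD\in L^1_{loc}(\R_+)$. For all $0\leq s\leq t$,
\begin{equation}
\cN(t)^2\leq Ce^{-c(t-s)}\cN(s)^2+CE(s),\qquad
\int_0^t\cD\,d\tau\leq Cb+C(\sqrt b+\delta^2)\,b\,t.
\label{glob}
\end{equation}
\label{th1}
\end{thm}

\begin{rem}
The point is that $b_0$ does not depend on $\delta$. The density may therefore cross the whole unstable range, and nothing is required of the shape or the topology of the phases.
\end{rem}

\subsection{Convergence}

The transition layer has thickness of order $1/\delta$, and the surface tension is
$$
\sigma_0=\int_1^{1+\delta}\sqrt{2\kappa W(s)}\,ds\simeq\delta^3.
$$
For a drop of size $L$, the relative thickness of the layer and the order of magnitude of the energy are
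$$
h=\frac1{\delta L}\qquad\mbox{and}\qquad\beta=\delta^3L^2.
$$
These are two independent parameters, as $\delta=\beta h^2$ and $L^{-1}=\beta h^3$. We let both go to zero, with no relation between them. We fix $A>0$ and consider data such that
\begin{equation}
\cN(0)^2+E(0)\leq A\beta.
\label{A}
\end{equation}
We always assume that $h\leq1$, and that $\beta\leq1$ is small enough for Theorem \ref{th1} to apply.

\begin{defi}
Let $\Omega_0$ be a smooth bounded open set, let $|\Sigma_0|$ be the area of its boundary, and let $a\in]0,1]$. The data describe the drop $\Omega_0$ with error $a$ if
$$
\Big\|\frac{q_0(L\,\cdot)}{\delta}-\mathbf 1_{\Omega_0}\Big\|_{L^1}\leq a,\qquad
\int\Big(\frac12\rho_0|u_0|^2+W(\rho_0)+\frac\kappa2|\n q_0|^2\Big)dx\leq\sigma_0L^2\big(|\Sigma_0|+a\big).
$$
\label{prep}
\end{defi}

For every $\Omega_0$ there are such data satisfying \eqref{A}, with $a=O(h)$ and $A$ independent of $\beta$ and $h$ (see the appendix). Here is our main result.

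\begin{thm}
Let $(\Omega(t))_{0\leq t<T^*}$ be a smooth family of bounded open sets whose boundaries $\Sigma(t)$ move with inward normal velocity
\begin{equation}
\frac{\kappa}{2\mu+\lambda}\,H,
\label{MCF}
\end{equation}
where $H$ is the sum of the principal curvatures (positive for a ball). Assume that the data satisfy \eqref{A} and describe $\Omega(0)$ with error $a$. Then for all $T<T^*$,
$$
\sup_{0\leq t\leq T}\Big\|\frac{\rho(L^2t,L\,\cdot)-1}{\delta}-\mathbf 1_{\Omega(t)}\Big\|^2
+\int_0^T\Big|\frac{E(L^2t)}{\sigma_0L^2}-|\Sigma(t)|\Big|\,dt
\leq C\big(a+h+\beta^{1/4}\big)^{1/2},
$$
where $C$ also depends on $A$, $T$ and the family $\Omega$.
\label{th2}
\end{thm}

\begin{cor}
Assume moreover that $|\Sigma(t)|\to0$ as $t\to T^*$, and set $\Omega(t)=\emptyset$ for $t\geq T^*$. Then
$$
\sup_{t\geq0}\Big\|\frac{\rho(L^2t,L\,\cdot)-1}{\delta}-\mathbf 1_{\Omega(t)}\Big\|\longrightarrow0\qquad\mbox{as }(a,h,\beta)\to0.
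$$
\label{cor}
\end{cor}

By the theorem of G.~Huisken \cite{Hu}, a smooth uniformly convex closed surface remains smooth and convex under \eqref{MCF} until it shrinks to a point. So Corollary \ref{cor} describes the whole life of any such drop. A ball of radius $R_0L$ disappears at time $\frac{\nu}{4\kappa}(R_0L)^2$, at leading order.

\begin{rem}
This motion is entirely due to phase change. The rescaled velocity $Lu(L^2t,Lx)$ goes to zero in $L^\infty L^2\cap L^2\dot H^1$ (see \eqref{b1}), while the interface travels a distance of order one.
\end{rem}

\begin{rem}
The three models have the same limit, on times of order $L^2$, although $\ee$ and $\alpha$ are fixed. In this regime they agree because the layer is much wider than the interaction range.
\end{rem}

\subsection{After the first singularity}

The solutions of Theorem \ref{th1} go through changes of topology. For general data and arbitrary times we obtain a weak form of \eqref{MCF}. As in \cite{LuS,LS}, it is conditional on the convergence of the energy.

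\begin{thm}
Consider a sequence of solutions satisfying \eqref{A}, with $(h,\beta)\to0$. Up to an extraction, $q(L^2t,Lx)/\delta$ converges in $L^2_{loc}(\R_+\times\R^3)$ to a function $\chi$ with values in $\{0,1\}$, whose perimeter is bounded uniformly in time. Let $\cH$ be the measure $|\n\chi(t)|\,dt$ on $]0,T[\times\R^3$, and write $\n\chi=\mathbf n\cH$. If
\begin{equation}
\limsup\int_0^T\frac{E(L^2t)}{\sigma_0L^2}\,dt\leq\cH(]0,T[\times\R^3),
\label{EC}
\end{equation}
then $\pa_t\chi=V\cH$ with $V\in L^2(\cH)$, and for all $B\in\mathcal C_c^\infty(]0,T[\times\R^3;\R^3)$,
$$
\nu\int V\,B\cdot\mathbf n\,d\cH=\kappa\int(I-\mathbf n\otimes\mathbf n):\n B\,d\cH.
$$
\label{th3}
\end{thm}

\begin{rem}
Theorems \ref{th1} and \ref{th2} and Corollary \ref{cor} make no assumption on the solutions. Their restriction is the range of sizes $\delta^{-1}\ll L\ll\delta^{-3/2}$, which requires the temperature to be close to critical. We do not solve the problem of global existence for data of large energy.
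\end{rem}

Density dependent viscosities are treated in Section \ref{var}.

\section{Proof of Theorem \ref{th1}}

\subsection{A priori estimate}

We write \eqref{syst} as a system without pressure, with source terms:
\begin{equation}
\begin{cases}
\pa_tq+\div u=f_1=-\div(qu),\\
\pa_tu-\cA u+\kappa\n Mq=f_2=-u\cdot\n u-\frac{q}{1+q}\cA u-W''(1+q)\n q.
\end{cases}
\label{lin}
\end{equation}
In the three cases $M(\xi)\simeq|\xi|^2(1+|\xi|^2)^{\theta-1}$. Therefore the operator $J=\n(1-\Delta)^{\theta-1}$ satisfies $|J(\xi)|\leq CM(\xi)^{1/2}$, and the symbol of $-\div J$ is comparable to $M$. For a small $\eta>0$ we set
$$
Y=\|u\|_{H^3}^2+\kappa\|M^{1/2}q\|_{H^3}^2+2\eta(u|Jq)_{H^3}\simeq\cN^2,
$$
where $(f|g)_{H^3}=\sum_{|\gamma|\leq3}(\pa^\gamma f|\pa^\gamma g)$.

\begin{prop}
We can fix $\eta$ so that, as long as $\cN+\delta^2$ is smaller than some constant,
\begin{equation}
\frac{dY}{dt}+c\cD\leq C(\cN+\delta^2)\big(\|u\|^2+\|M^{1/2}q\|^2\big).
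\label{apriori}
\end{equation}
\end{prop}

\noindent\textbf{Proof:} Let $Z=\cN^2+\cD\simeq\|u\|_{H^4}^2+\|\n q\|_{H^{2+2\theta}}^2$. We have $\|(q,u)\|_{W^{1,\infty}}\leq C\cN$ and $W''(1)=2\delta^2G(0)$. The usual product and composition laws then give
\begin{equation}
\|f_1\|_{H^{2+\theta}}+\|f_2\|_{H^2}\leq C(\cN+\delta^2)\sqrt Z.
\label{sources}
\end{equation}
We take the $H^3$ inner product of the first equation with $\kappa Mq$ and of the second one with $u$. The coupling terms cancel:
$$
\frac12\frac d{dt}\big(\|u\|_{H^3}^2+\kappa\|M^{1/2}q\|_{H^3}^2\big)+\min(\mu,\nu)\|\n u\|_{H^3}^2
\leq C\|f_2\|_{H^2}\|u\|_{H^4}+\kappa(f_1|Mq)_{H^3}.
$$
By \eqref{sources} the right-hand side is bounded by $C(\cN+\delta^2)Z$, except for the terms with $|\gamma|=3$ in the last product when $\theta=0$. For these terms we write
$$
\pa^\gamma f_1=-u\cdot\n\pa^\gamma q-[\pa^\gamma,u\cdot\n]q-\pa^\gamma(q\,\div u).
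$$
The last two terms are bounded in $L^2$ by $C\cN\sqrt Z$. In both non-local cases $M=M_\infty-M_1$, where $M_\infty$ is a constant and $M_1$, $\n M_1$ are bounded on $L^2$. Integrating by parts, we get
$$
|(u\cdot\n\pa^\gamma q|M\pa^\gamma q)|\leq C\|u\|_{W^{1,\infty}}\|\pa^\gamma q\|^2\leq C\cN Z.
$$

The dissipation of the density comes from the cross term:
\begin{multline*}
\frac d{dt}(u|Jq)_{H^3}-\kappa(Mq|\div Jq)_{H^3}=-\nu(\div u|\div Jq)_{H^3}+(f_2|Jq)_{H^3}\\
+\big(\div u\big|(1-\Delta)^{\theta-1}(\div u-f_1)\big)_{H^3}.
\end{multline*}
As $\|Jq\|_{H^4}\leq C\sqrt Z$ and $1+2\theta\leq2+\theta$, it follows from \eqref{sources} and Young's inequality that
$$
\frac d{dt}(u|Jq)_{H^3}+c\|Mq\|_{H^3}^2\leq C\|\n u\|_{H^3}^2+C(\cN+\delta^2)Z.
$$
For $\eta$ small we obtain $Y'+c\cD\leq C(\cN+\delta^2)Z$. Finally, separating low and high frequencies,
\begin{equation}
\cN^2\leq C\big(\cD+\|u\|^2+\|M^{1/2}q\|^2\big).
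\label{lowhigh}
\end{equation}
The term in $\cD$ is absorbed by the left-hand side when $\cN+\delta^2$ is small. $\blacksquare$

\subsection{Existence and uniqueness}

The local theory is classical. The previous computation is unchanged for the Friedrichs approximations of \eqref{lin}, in which the data and the sources are truncated in frequency. As the right-hand side of \eqref{apriori} is bounded by $CY$, and $\|\pa_tq\|\leq C\cN$, these approximations are bounded on $[0,1]$ when $\cN(0)$ is small. By compactness we obtain a solution on $[0,1]$. Its time continuity follows from the theory of parabolic and transport equations. It satisfies \eqref{energy}, and also \eqref{apriori} by mollification. It belongs to the critical spaces in which uniqueness is proved in \cite[Theorems 1 and 3]{C}.

As long as $\cN$ is small we have $|q|\leq q_*$, hence $W(\rho)\geq0$ and
$$
\|u(t)\|^2+\|M^{1/2}q(t)\|^2\leq CE(t)\leq CE(s)\qquad\mbox{for }s\leq t.
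$$
By \eqref{apriori} and \eqref{lowhigh}, we have $Y'+cY\leq CE(s)$ after time $s$. This is the first estimate in \eqref{glob}, and it gives $\cN^2\leq Cb$. If $b_0$ is small enough, the smallness condition therefore persists, and we can repeat the local construction indefinitely. Integrating \eqref{apriori} gives the second estimate. $\blacksquare$

\section{Proof of the convergence}

\subsection{Rescaling}

From now on $(\rho,u)$ denotes $(\rho(L^2t,Lx),Lu(L^2t,Lx))$. It solves the same system, with $W$ and $M$ replaced by
$$
W_L=L^2W\qquad\mbox{and}\qquad M_L(\xi)=|\xi|^2\big(1-k(\xi/L)\big),\quad\mbox{where }k(\xi)=1-\frac{M(\xi)}{|\xi|^2}.
$$
In the three cases $k$ is even and Lipschitz, $0\leq k\leq1$ and $k(0)=0$. We still denote by $E$ the rescaled energy, which is the former one divided by $L$. The surface tension becomes
$$
\sigma=L\sigma_0\simeq\frac\beta L=\frac{\delta^2}{h}.
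$$
From Theorem \ref{th1}, \eqref{A} and \eqref{energy} we get, for all times,
\begin{gather}
\|u\|^2+\|\n q\|^2+\int W_L\,dx+\int_0^\infty\|\n u\|^2dt\leq C\sigma,\label{b1}\\
\|q\|_{L^\infty}\leq C\sqrt\beta,\qquad\|\n q\|_{L^\infty}\leq CL\sqrt\beta.\label{b2}
\end{gather}
We work on a bounded interval $[0,T']$. Before rescaling we had $\|\n^2q\|^2\leq C\cD$, so the second estimate in \eqref{glob} now gives
$$
\int_0^{T'}\|\n^2q\|^2dt\leq C\sigma(1+\sqrt\beta L^2).
$$
All the error terms will be bounded in terms of
$$
\cR=L^{-1}\|\n q\|\,\|\n^2q\|\qquad\mbox{and}\qquad\cS=(h+\sqrt\beta)\sigma+\sqrt\beta\,\|\n u\|^2+\cR.
$$
As $L^{-1}\leq\beta$, we have
\begin{equation}
\int_0^{T'}\cR\,dt\leq\int_0^{T'}\cS\,dt\leq C(h+\beta^{1/4})\sigma.
\label{S}
\end{equation}

Next we introduce
$$
p=\sqrt{2\kappa W_L(\rho)}\,\mathbf 1_{[1,1+\delta]}(\rho),\qquad
\psi=\int_1^\rho\sqrt{2\kappa W_L(s)}\,\mathbf 1_{[1,1+\delta]}(s)\,ds\in[0,\sigma],
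$$
so that $\n\psi=p\n q$ and $\pa_t\psi=p\,\pa_tq$. We have $\|p\|^2\leq C\sigma$ and $\|p\|_{L^\infty}\leq CL\delta^2\leq C\beta$. Therefore
\begin{equation}
\int p\,|\div(qu)|\,dx\leq\|p\|\,\|q\|_{L^\infty}\|\div u\|+\|p\|_{L^\infty}\|u\|\,\|\n q\|\leq C\cS.
\label{transport}
\end{equation}
Finally, let $\phi=q/\delta$. By \eqref{H} and \eqref{b1},
\begin{equation}
\int\phi^2(1-\phi)^2dx\leq Ch,\qquad
|\phi-i|^2\leq C\Big(\Big|\frac\psi\sigma-i\Big|^2+\phi^2(1-\phi)^2\Big)\quad\mbox{for }i\in\{0,1\}.
\label{phi}
\end{equation}
For $i=0$, the second inequality holds because $|1-\phi|\geq\frac12$ when $\phi\notin[\frac12,2]$, while $\psi/\sigma\geq c$ when $\phi\in[\frac12,2]$. The case $i=1$ is symmetric.

\subsection{The relation between curvature and viscous stress}

For a vector field $B$ we define
$$
\cV(B)=\int\Big(\kappa\n q\otimes\n q-\big(\tfrac\kappa2|\n q|^2+W_L\big)I\Big):\n B\,dx.
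$$
Up to the sign, this is the first variation of the surface energy in the direction $B$. The following proposition is the main step. Apart from the bounds above and \eqref{energy}, it is the only place where we use the momentum equation.

\begin{prop}
Let $B$ be a smooth vector field on $[0,T']\times\R^3$, supported in $[0,T']\times K$ with $K$ compact. Let $f=B\cdot\n q$ and $\Theta=\Delta^{-1}f$. Then $\|\n\Theta\|^2\leq Ch\sigma$ and
\begin{equation}
\Big|\cV(B)-\nu(\div u|f)-\frac d{dt}(u|\n\Theta)\Big|\leq C\big(\|u\|^2+\cS\big),
\label{key}
\end{equation}
where $C$ depends on $B$.
\label{propkey}
\end{prop}

\noindent\textbf{Proof:} We first estimate the test function. By \eqref{phi},
\begin{equation}
\|q\|_{L^2(K)}^2\leq C\delta^2\leq Ch\sigma.
\label{qK}
\end{equation}
As $f=\div(qB)-q\,\div B$ and $L^{6/5}\hookrightarrow\dot H^{-1}$, this gives the bound on $\|\n\Theta\|$. The kernel of $\n\Delta^{-1}$ is bounded by $C|x|^{-2}$, so that
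$$
\|\n\Theta\|_{L^\infty}\leq C(R\|f\|_{L^\infty}+R^{-1/2}\|f\|)\qquad\mbox{for all }R>0.
$$
Optimizing in $R$ and using \eqref{b1} and \eqref{b2}, we get
\begin{equation}
\|\n\Theta\|_{L^\infty}\leq C\|f\|^{2/3}\|f\|_{L^\infty}^{1/3}\leq C(\sigma L\sqrt\beta)^{1/3}\leq C\sqrt\beta.
\label{Thinf}
\end{equation}
Let us now take the inner product of \eqref{vel} with $\n\Theta$:
\begin{equation}
(m|f)=-\big(\cA u\big|\rho^{-1}\n\Theta\big)+(u\cdot\n u|\n\Theta)+\frac d{dt}(u|\n\Theta)-(u|\n\pa_t\Theta).
\label{tested}
\end{equation}

\emph{The capillary term.} We have $m=W_L'(\rho)-\kappa\Delta q+\kappa\,\div(k_L\n q)$, where $k_L$ is the multiplier with symbol $k(\xi/L)$. An integration by parts gives $(W_L'-\kappa\Delta q|f)=\cV(B)$. The remaining part is estimated in Lemma \ref{comm} of the appendix, and we obtain
$$
|(m|f)-\cV(B)|\leq C\cR.
$$

\emph{The viscous and convective terms.} For $w=\rho^{-1}\n\Theta$ we have
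$$
-(\cA u|w)=\nu(\div u|\div w)+\mu(\curl u|\curl w),
$$
and
$$
\div w-f=-\frac q\rho f-\frac{\n q\cdot\n\Theta}{\rho^2},\qquad\curl w=-\frac{\n q\times\n\Theta}{\rho^2}.
$$
By \eqref{b1}, \eqref{b2} and \eqref{Thinf}, these two functions are bounded in $L^2$ by $C\sqrt{\beta\sigma}$. Hence
$$
\big|(\cA u|w)+\nu(\div u|f)\big|+|(u\cdot\n u|\n\Theta)|\leq C\sqrt{\beta\sigma}\,\|\n u\|\leq C\cS.
$$

\emph{The acoustic term.} Let $\n\Phi$ be the potential part of $u$. It satisfies
$$
\Delta\Phi=\div u,\qquad\|\Phi\|_{L^6}+\|\n\Phi\|\leq C\|u\|,\qquad\|\n^2\Phi\|\leq C\|\n u\|.
$$
The mass equation reads $\pa_tq=-\Delta\Phi-\div(qu)$, so that
\begin{align*}
-(u|\n\pa_t\Theta)&=\int\Phi\,\pa_tf\,dx=-\int q\,\div(\Phi\pa_tB)\,dx-\int\pa_tq\,\div(\Phi B)\,dx\\
&=-\int q\,\div(\Phi\pa_tB)\,dx-\int qu\cdot\n\div(\Phi B)\,dx+\int\Delta\Phi\,\div(\Phi B)\,dx.
\end{align*}
By \eqref{qK} the first integral is bounded by $C\sqrt{h\sigma}\,\|u\|$. The second one is bounded by $C\sqrt\beta\,\|u\|(\|u\|+\|\n u\|)$. The third one contains no small factor, and the direct bound $C\|u\|\,\|\n u\|$ would be useless. But its second derivatives cancel after integration by parts:
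$$
\int\Delta\Phi\,\div(\Phi B)\,dx=-\int\Big(\n\Phi\otimes\n\Phi:\n B+\frac12|\n\Phi|^2\div B+\Phi\,\n\Phi\cdot\n\div B\Big)dx.
$$
This is bounded by $C\|u\|^2$. Inserting these estimates in \eqref{tested} gives \eqref{key}. $\blacksquare$

\subsection{The modulated energy}
\label{modul}

Let $n=\n q/|\n q|$, with $n$ any fixed unit vector where $\n q=0$. For a smooth compactly supported vector field $X$ with $|X|\leq1$, we set
$$
e=\frac\kappa2|\n q|^2+W_L-X\cdot\n\psi,\qquad\cE=\int\Big(\frac12\rho|u|^2+e\Big)dx.
$$
As $p^2\leq2\kappa W_L$, we have
$$
e\geq\frac1{2\kappa}(\kappa|\n q|-p)^2+(1-X\cdot n)\,p|\n q|.
$$
Using $\kappa^2|\n q|^2+p^2=(\kappa|\n q|-p)^2+2\kappa p|\n q|$ and $|n-X|^2\leq2(1-X\cdot n)$, we deduce that
\begin{equation}
(\kappa|\n q|-p)^2+|\kappa\n q-pX|^2+\big(|n-X|^2+1-|X|\big)\big(|\n q|^2+p^2\big)\leq Ce.
\label{coerc}
\end{equation}
Moreover $\|u\|^2\leq4\cE$, and Lemma \ref{comm} compares $\cE$ with $\widetilde\cE=E-(X|\n\psi)$:
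\begin{equation}
0\leq\cE-\widetilde\cE=\frac\kappa2(k_L\n q|\n q)\leq C\cR.
\label{tilde}
\end{equation}

We now place ourselves under the assumptions of Theorem \ref{th2}, and fix $T<T'<T^*$. Let $d(t,x)$ be the signed distance to $\Sigma(t)$, positive in $\Omega(t)$. There is $r>0$ such that $d$ is smooth on $\{t\leq T',\ |d|<3r\}$. The law \eqref{MCF} means that $\nu\pa_td=\kappa\Delta d$ on $\Sigma(t)$.

We choose a smooth odd function $\tau$ with $\tau'(0)=1$ and $0\leq\tau'(s)\leq(1-s^2/r^2)_+$. We also choose $\zeta\in\mathcal C_c^\infty(]-2r,2r[)$ equal to $1$ on $[-r,r]$, and we define
$$
\vartheta=\tau(d),\qquad X=\n\vartheta,\qquad B=-\zeta(d)\,\pa_td\,\n d.
$$
Since $|\n d|=1$, both $\pa_td$ and $\n d$ are constant along the normal lines. This gives the exact relations
\begin{equation}
\pa_t\vartheta+B\cdot X=0,\qquad(X\cdot\n)B=0,\qquad B\otimes X=X\otimes B.
\label{geo1}
\end{equation}
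We have $|\vartheta|\simeq\min(|d|,r)$, and $\nu B\cdot X+\kappa\,\div X$ vanishes on $\Sigma(t)$. Therefore
\begin{equation}
|\nu B\cdot X+\kappa\,\div X|^2\leq C\vartheta^2\leq C(1-|X|).
\label{geo2}
\end{equation}

\begin{prop}
Let $\Lambda=\div u-B\cdot\n q$ and $\omega=a+h+\beta^{1/4}$. Then
$$
\int_0^T\big(\cE+\|\Lambda\|^2\big)dt\leq C\omega\sigma.
$$
\label{propE}
\end{prop}

\noindent\textbf{Proof:} By \eqref{energy} and $\pa_tX=-\n(B\cdot X)$,
\begin{equation}
\frac{d\widetilde\cE}{dt}\leq-\nu\|\div u\|^2+(p\,\div X|\pa_tq)+\big(\n(B\cdot X)\big|\n\psi\big).
\label{dE}
\end{equation}
Taking the divergence of the last relation in \eqref{geo1}, we get $(B\cdot\n)X=B\,\div X-X\div B$. As $\n X$ is symmetric, it follows, with $f=B\cdot\n q$, that
$$
\n(B\cdot X)\cdot\n\psi=pf\,\div X-\div B\;X\cdot\n\psi+p|\n q|\,X\cdot(n\cdot\n)B.
$$
Comparing with the definition of $\cV$, and using $(X\cdot\n)B=0$, we obtain
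\begin{multline*}
\big(\n(B\cdot X)\big|\n\psi\big)=(p\,\div X|f)+\cV(B)\\
+\int\Big(e\,\div B+|\n q|\,(pX-\kappa\n q)\cdot\big((n-X)\cdot\n\big)B\Big)dx.
\end{multline*}
The last integral is bounded by $C\cE$ thanks to \eqref{coerc}. Next, the mass equation can be written
\begin{equation}
\pa_tq+f=-\Lambda-\div(qu).
\label{mass}
\end{equation}
We insert these two identities in \eqref{dE}, and we use \eqref{transport} and Proposition \ref{propkey}:
\begin{align*}
\frac d{dt}\big(\widetilde\cE-(u|\n\Theta)\big)&\leq-\nu\|\div u\|^2+\nu(\div u|f)-(p\,\div X|\Lambda)+C(\cE+\cS)\\
&=-\nu\|\Lambda\|^2-(\nu f+p\,\div X|\Lambda)+C(\cE+\cS).
\end{align*}
The value of the mobility is used at this point. We have
$$
\nu f+p\,\div X=\nu|\n q|\,B\cdot(n-X)+(\nu B\cdot X+\kappa\,\div X)|\n q|+(p-\kappa|\n q|)\,\div X.
$$
By \eqref{coerc} and \eqref{geo2}, the square of this function is bounded by $Ce$. Consequently
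\begin{equation}
\frac d{dt}\big(\widetilde\cE-(u|\n\Theta)\big)+\frac\nu2\|\Lambda\|^2\leq C(\cE+\cS).
\label{gron}
\end{equation}

Let us estimate the initial value. The function $\psi/\sigma$ is a uniformly Lipschitz function of $\phi$, equal to $\phi$ when $\phi\in\{0,1\}$. So Definition \ref{prep} gives
\begin{equation}
\|\psi(0)-\sigma\mathbf 1_{\Omega(0)}\|_{L^1}\leq Ca\sigma.
\label{init}
\end{equation}
As $X$ is the inner unit normal on $\Sigma(t)$,
\begin{equation}
(X|\n\psi)=\sigma|\Sigma(t)|-\int(\psi-\sigma\mathbf 1_{\Omega(t)})\,\div X\,dx.
\label{area}
\end{equation}
With the second condition of Definition \ref{prep}, this shows that $\cE(0)\leq Ca\sigma$.

By Proposition \ref{propkey} we have $|(u|\n\Theta)|\leq\frac12\cE+Ch\sigma$. Integrating \eqref{gron} and using \eqref{S} and \eqref{tilde}, we get for all $t\leq T'$
$$
\cE(t)+\int_0^t\|\Lambda\|^2ds\leq C\omega\sigma+C\cR(t)+C\int_0^t\cE\,ds.
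$$
The Gronwall lemma, applied to $\int_0^t\cE\,ds$, and \eqref{S} give $\int_0^{T'}\cE\,dt\leq C\omega\sigma$. Averaging the last inequality over $t\in[T,T']$ then gives the bound on $\Lambda$. $\blacksquare$

\subsection{End of the proof of Theorem \ref{th2}}

It remains to locate the phases. As $0\leq\psi\leq\sigma$,
$$
\cF=\int(\sigma\mathbf 1_{\Omega(t)}-\psi)\,\vartheta\,dx=\int|\sigma\mathbf 1_{\Omega(t)}-\psi|\,|\vartheta|\,dx.
$$
This integral is finite because $\psi\leq C\sigma\phi^2$, and $\cF(0)\leq Ca\sigma$ by \eqref{init}. Since $\pa_t\vartheta=-B\cdot\n\vartheta$ and $\vartheta=0$ on $\Sigma(t)$, an integration by parts gives
$$
\frac{d\cF}{dt}=\int(\sigma\mathbf 1_{\Omega(t)}-\psi)\,\vartheta\,\div B\,dx-(\vartheta p|\pa_tq+f).
$$
By \eqref{coerc} and \eqref{geo2} we have $\|\vartheta p\|^2\leq C\cE$. So \eqref{mass} and \eqref{transport} yield
$$
\frac{d\cF}{dt}\leq C\big(\cF+\cE+\|\Lambda\|^2+\cS\big).
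$$
By Proposition \ref{propE} and the Gronwall lemma, $\cF\leq C\omega\sigma$ on $[0,T]$.

For $s\leq r$, the set $\{|d|<s\}$ has volume at most $Cs$, and $|\vartheta|\geq cs$ outside it. Taking $s=\min(r,\sqrt\omega)$, we get
$$
\Big\|\frac\psi\sigma-\mathbf 1_{\Omega(t)}\Big\|_{L^1}\leq Cs+\frac{C\cF}{\sigma s}\leq C\sqrt\omega.
$$
Together with \eqref{phi}, this bounds the first term in Theorem \ref{th2}. For the second one, \eqref{tilde} and \eqref{area} give
$$
\big|E-\sigma|\Sigma(t)|\big|\leq\cE+C\cR+C\sigma\sqrt\omega,
$$
and we integrate in time. $\blacksquare$

\subsection{Proof of Corollary \ref{cor}}

Let $\eta>0$, and choose $t_1<t_2<t_3<T^*$ such that $|\Sigma(t)|\leq\eta$ for $t\geq t_1$. Theorem \ref{th2} gives the convergence on $[0,t_3]$. As $E$ is nonincreasing, it also gives $E(t_2)\leq\sigma(\eta+o(1))$.

We apply the first estimate of \eqref{glob} between the original times $L^2t_2$ and $L^2t$. Since $L\to\infty$, we obtain, uniformly for $t\geq t_3$,
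$$
\|\n\psi\|_{L^1}\leq\int\Big(\frac\kappa2|\n q|^2+W_L\Big)dx\leq C\sigma(\eta+o(1)).
$$
By the Sobolev inequality, $\|\psi/\sigma\|_{L^{3/2}}\leq C\eta+o(1)$. Then \eqref{phi} gives $\|\phi\|^2\leq C\eta^{3/2}+o(1)$. By the isoperimetric inequality the volume of $\Omega(t)$ is also bounded by $C\eta^{3/2}$. As $\eta$ is arbitrary, the result follows. $\blacksquare$

\section{Proof of Theorem \ref{th3}}

We combine Proposition \ref{propkey} with the argument used in \cite{LS} for the Allen-Cahn equation. We have
\begin{equation}
\pa_t\psi=-p\,\div u-p\,\div(qu).
\label{dtpsi}
\end{equation}
By \eqref{b1}, \eqref{S} and \eqref{transport}, $\pa_t\psi/\sigma$ is bounded in $L^1([0,T']\times\R^3)$ for all $T'$, and $\n\psi/\sigma$ is bounded in $L^\infty(\R_+;L^1)$. So a subsequence of $\psi/\sigma$ converges in $L^1_{loc}$ to some $\chi$. By \eqref{phi}, $\chi$ takes its values in $\{0,1\}$ and $\phi\to\chi$ in $L^2_{loc}$.

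Let $X\in\mathcal C_c^\infty(]0,T[\times\R^3;\R^3)$ with $|X|\leq1$, and define $\cE$ as at the beginning of Section \ref{modul}. By \eqref{EC}, \eqref{tilde} and \eqref{S},
$$
\limsup\frac1\sigma\int_0^T\cE\,dt\leq\eta_X:=\int(1-X\cdot\mathbf n)\,d\cH.
$$
We can choose $X$ arbitrarily close to $\mathbf n$ in $L^2(\cH)$, and then $\eta_X$ is arbitrarily small. We assume $\eta_X\leq1$.

Let us write $\approx$ for an equality up to an error bounded by $\sigma(C\sqrt{\eta_X}+o(1))$ in $L^1(]0,T[\times\R^3)$. From \eqref{coerc}, \eqref{b1}, \eqref{transport}, \eqref{dtpsi} and the Cauchy-Schwarz inequality we get
\begin{gather*}
\frac\kappa2|\n q|^2+W_L\approx\frac{p^2}\kappa\approx X\cdot\n\psi,\qquad
\kappa\n q\otimes\n q\approx(X\cdot\n\psi)\,X\otimes X,\\
\kappa\,\div u\,\n q\approx-\pa_t\psi\,X.
\end{gather*}
For a test function $\varphi$, \eqref{dtpsi} gives
$$
\Big|\iint\varphi\,\pa_t\psi\Big|\leq C\sqrt\sigma\Big(\iint\varphi^2p^2\Big)^{1/2}+o(\sigma).
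$$
We divide by $\sigma$, pass to the limit, and let $X\to\mathbf n$. We find $|\langle\pa_t\chi,\varphi\rangle|\leq C\|\varphi\|_{L^2(\cH)}$, so that $\pa_t\chi=V\cH$ with $V\in L^2(\cH)$.

Finally we integrate in time the expression estimated in \eqref{key}. The time derivative disappears, as $B$ has compact support. Dividing by $\sigma$ and passing to the limit, we get
$$
\Big|\int(X\otimes X-I):\n B\;X\cdot\mathbf n\,d\cH+\frac\nu\kappa\int V\,B\cdot X\,d\cH\Big|\leq C\sqrt{\eta_X}.
$$
The constant does not depend on $X$, and we conclude by letting $X\to\mathbf n$. $\blacksquare$

\section{Variable coefficients}
\label{var}

The results remain true for $\cA u=\div(2\mu(\rho)Du)+\n(\lambda(\rho)\div u)$, where $Du$ is the symmetric gradient. The functions $\mu$ and $\lambda$ only have to be smooth, with $\mu(1)>0$ and $\nu=2\mu(1)+\lambda(1)>0$. The mobility is again $\kappa/\nu$.

Indeed, $\cA u$ is the operator with coefficients frozen at $\rho=1$, plus $\div S'$, where
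$$
S'=2(\mu(\rho)-\mu(1))Du+(\lambda(\rho)-\lambda(1))\,\div u\,I.
$$
This new term appears at three places.
\begin{itemize}
\item In \eqref{lin} it adds $\rho^{-1}\div S'$ to $f_2$, and \eqref{sources} still holds.
\item In \eqref{energy} it gives a term bounded by $C\|q\|_{L^\infty}\|\n u\|^2$. So $E$ is still nonincreasing, \eqref{b1} is unchanged, and the contribution to \eqref{dE} is bounded by $C\cS$.
\item In \eqref{tested} it gives $(S'|\n w)$. This is bounded by $C\cS$, as $\|S'\|\leq C\sqrt\beta\,\|\n u\|$ and $\|\n w\|\leq C\sqrt\sigma$.
\end{itemize}
Uniqueness follows from the usual energy estimate on the difference of two solutions in $H^\theta\times L^2$.

\section{Appendix}

\subsection{The Van der Waals law}

In reduced variables, at temperature $\mathsf T$, the pressure is
$$
P(\rho)=\frac{8\mathsf T\rho}{3-\rho}-3\rho^2.
$$
Let $F$ satisfy $F''=P'/\rho$. At $\rho=\mathsf T=1$ we have $F''=F'''=0$ and $F^{(4)}=9$. So $F^{(4)}\geq1$ in a fixed neighborhood of this point.

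For $\mathsf T<1$, the Maxwell construction gives two densities $\rho_-<\rho_+$ at which $F$ has the same tangent $\ell$. They tend to $1$ as $\mathsf T\to1$. By the Hermite interpolation formula,
$$
F(\rho)-\ell(\rho)=(\rho-\rho_-)^2(\rho-\rho_+)^2\,F[\rho_-,\rho_-,\rho_+,\rho_+,\rho].
$$
The divided difference on the right is an average of $F^{(4)}/24$ over convex combinations of its arguments. Hence it is smooth and bounded from below, uniformly in $\mathsf T$. Taking $\rho_-$ as the unit of density, we obtain \eqref{H}. This change of unit replaces $(\mu,\lambda,\kappa)$ by $(\mu/\rho_-,\lambda/\rho_-,\kappa\rho_-)$. In the original units the mobility is therefore $\kappa\rho_-^2/\nu$.

\subsection{Initial data describing a given drop}

Let $Q$ solve $Q'=\sqrt{2G(\delta Q)/\kappa}\;Q(1-Q)$ with $Q(0)=\frac12$. It tends to $0$ and $1$ at $\mp\infty$ exponentially fast, together with its derivatives, uniformly in $\delta$. With $d_0=d(0,\cdot)$ and $\zeta$ as in Section \ref{modul}, we take $u_0=0$ and, in the original variables,
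$$
q_0(Lx)=\delta\Big(\zeta(d_0)\,Q(d_0/h)+(1-\zeta(d_0))\mathbf 1_{\Omega_0}\Big)(x).
$$
The first quantity in Definition \ref{prep} is $O(h)$. Where $\zeta(d_0)=1$ we have $\frac\kappa2|\n q_0|^2=W(\rho_0)$, and elsewhere both terms are exponentially small in $1/h$. So, by the coarea formula, the second quantity is $\sigma_0L^2(|\Sigma_0|+O(h))$. Finally $\|\n^jq_0\|^2\leq C\delta^{2j+1}L^2\leq C\beta$ for $1\leq j\leq4$, which gives \eqref{A}.

\subsection{A commutator estimate}

\begin{lem}
For $q\in H^2$ and $B\in\mathcal C_c^\infty(\R^3;\R^3)$,
$$
|(k_L\n q|\n q)|+\big|\big(k_L\n q\big|\n(B\cdot\n q)\big)\big|\leq\frac CL\big(1+\|\,|\xi|\widehat B\|_{L^1}\big)\|\n q\|\,\|\n^2q\|.
$$
\label{comm}
\end{lem}

\noindent\textbf{Proof:} The symbol of $k_L$ vanishes at the origin and has Lipschitz constant $C/L$. By Plancherel's theorem and Young's inequality, for all $g\in H^1$,
$$
\|k_Lg\|\leq\frac CL\|\n g\|,\qquad\|[k_L,B\cdot\n]g\|\leq\frac CL\|\,|\xi|\widehat B\|_{L^1}\|\n g\|.
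$$
For $g=\pa_jq$ we have $\pa_j(B\cdot\n q)=\pa_jB\cdot\n q+B\cdot\n g$. The first inequality takes care of $(k_Lg|g)$ and $(k_Lg|\pa_jB\cdot\n q)$. For the last term we use that $k_L$ is self-adjoint:
$$
2(k_Lg|B\cdot\n g)=\big(g\big|[k_L,B\cdot\n]g\big)-(k_Lg|g\,\div B).\qquad\blacksquare
$$

\end{document}
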